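\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Exponential bounds for generalised Fermat equations]{Exponential bounds for monochromatic solutions of generalised Fermat equations}
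\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least number of monochromatic solutions to $x+y=z^2$ in an $r$-colouring of $\fp$ is $e^{-\Theta(r)}p^2$ as soon as $p\ge\exp(Cr\log^{41}r)$. The range of $p$ is optimal apart from the power of $\log r$. For large $p$ we obtain the same count for $x^\alpha+y^\beta=z^\gamma$ whenever the exponents are not all equal. For all exponents, the largest prime admitting an $r$-colouring with no non-trivial monochromatic solution is $\exp(r^{1+o(1)})$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix $\alpha,\beta,\gamma\in\N$. This paper concerns monochromatic solutions, in a prime field $\fp$, of the equation
\begin{equation}\label{square}
x+y=z^2
\end{equation}
and of its generalisation
\begin{equation}\label{general}
x^\alpha+y^\beta=z^\gamma.
\end{equation}
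Answering questions of Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{cgs}, Lindqvist \cite{lindqvist} proved that every $r$-colouring of $\fp$ has at least $c_rp^2$ monochromatic solutions to \eqref{general}, with $c_r>0$ independent of $p$. Call a solution trivial if $x=y=z$, and let $M(p,r)$ be the least number of non-trivial monochromatic solutions in an $r$-colouring of $\fp$. Two quantitative questions remain.

\begin{question}\label{q1}
For large $p$, how quickly does $M(p,r)/p^2$ decay with $r$?
\end{question}

\begin{question}\label{q2}
How large must $p$ be, in terms of $r$, to ensure that $M(p,r)>0$?
\end{question}

The proof in \cite{lindqvist} follows the regularity method of Green and Sanders \cite{green-sanders}. It gives $e^{-O(r\log r)}p^2$ solutions to \eqref{square}, but only when $p$ exceeds a threshold which is at least doubly exponential in $r$. The resulting constant $c_r$ is correspondingly small. We prove the following.

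\begin{thm}\label{thm:main}
Let $r\ge2$. For the equation \eqref{square} we have
\[
8^{-r}\exp(-C\log^{41}r)\,p^2\le M(p,r)\le Ce^{-cr}p^2,
\]
where the upper bound holds for all $p$ and the lower bound holds for $p\ge\exp(Cr\log^{41}r)$. Here $c,C>0$ are absolute constants.
\end{thm}

The upper bound forces $M(p,r)=0$ when $p^2<e^{cr}/C$, so the condition on $p$ is needed, apart from the power of $\log r$.

\begin{thm}\label{thm:main2}
There are $c,C>0$, depending only on $\alpha,\beta,\gamma$, such that the following hold for the equation \eqref{general} and all $r\ge2$.
\begin{enumerate}[(i)]
\item $M(p,r)\le Ce^{-cr}p^2$ for all $p$.
\item If $\gamma\notin\{\alpha,\beta\}$ then $M(p,r)\ge e^{-Cr}p^2$ for $p\ge\exp(Cr\log^{41}r)$.
\item If $\gamma\in\{\alpha,\beta\}$ then $M(p,r)\ge r^{-Cr}p^2$ for $p\ge r^{Cr}$. If also $\alpha\ne\beta$, then $M(p,r)\ge e^{-Cr}p^2$ for $p\ge\exp(e^{Cr})$.
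\end{enumerate}
\end{thm}

Thus the answer to Question \ref{q1} is $e^{-\Theta(r)}$ whenever the exponents are not all equal. Question \ref{q2} is answered for all exponents, up to a power of $\log r$ in $\log p$.

\begin{cor}\label{cor}
Fix any $\alpha,\beta,\gamma$. Let $p_r$ be the largest prime with $M(p_r,r)=0$, and let $c_r$ be the best constant in Lindqvist's theorem. Then, for large $r$,
\[
r\ll\log p_r\ll r\log^{41}r\qquad\text{and}\qquad r\ll\log(1/c_r)\ll r\log^{41}r.
\]
\end{cor}

The lower bounds follow from (i), Bertrand's postulate, and the fact that there are $O(1)$ trivial solutions. The upper bounds follow from (ii) and (iii), where for $c_r$ we use the solution $(0,0,0)$ when $p$ is below the stated threshold.

One would like the count $e^{-Cr}p^2$ to hold for all $p\ge e^{Cr}$. We do not prove this, and we have not tried to optimise the exponent $41$. For $\alpha=\beta=\gamma=1$ such a statement would give an exponential upper bound for the Schur numbers, which to our knowledge is an open problem.

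Since \cite{lindqvist}, Ackelsberg and Bergelson \cite{ab} have proved partition regularity for a family of equations $P(x)-P(y)=Q(z)$ over finite fields of any characteristic, using ultraproducts. Chow, Lim and Mudgal \cite{clm} found sharp density thresholds for generalised Fermat equations, the threshold for \eqref{square} being $1/8$. Neither result gives bounds in terms of the number of colours.

Our main tool is a \emph{separation lemma}. Given three sets containing few progressions between them, it splits the constant function $1$ into three structured parts, each of which nearly avoids one of the sets. The cost is quasi-polynomial in the accuracy, and the conclusion is uniform over all pseudorandom weights. Because of this uniformity we can treat each colour separately with accuracy about $1/r$, whereas \cite{lindqvist} regularises all the colours together with accuracy $r^{-O(r)}$. The lemma is related to the wrapping lemma of Semchankau, as used in \cite[\S 3]{clm}. Its proof rests on a \emph{moment lemma} and a \emph{counting lemma}. These adapt the method of Kelley and Meka \cite{km}, in the Bohr set form of Bloom and Sisask \cite{bs}, to functions with a pseudorandom majorant.

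After the preparations in \S\S \ref{sec:majorants} and \ref{sec:bohr}, we state the three lemmas in \S \ref{sec:main} and deduce Theorem \ref{thm:main} and parts (i) and (ii) of Theorem \ref{thm:main2}. The lemmas are proved in \S\S \ref{sec:moment}--\ref{sec:separation}. Part (iii) is proved in \S \ref{sec:main2}.

\subsection*{Notation}
Put $D=\max\{\alpha,\beta,\gamma\}$. The polynomial $x^\alpha+x^\beta-x^\gamma$ does not vanish at $1$, so there are at most $D$ trivial solutions. Implied constants may depend on $D$, except in \S \ref{sec:bohr} and \S\S \ref{sec:moment}--\ref{sec:separation}, where they are absolute.

Averages $\E$ are over $\fp$ unless another range is shown. For real functions we write $\ip fg=\E fg$, $\|f\|_2^2=\ip ff$ and $f*g(x)=\E_yf(y)g(x-y)$. A \emph{density} is a function $\nu\ge0$ with $\E\nu=1$, and $x\sim\nu$ means that $x$ is chosen with probability $\nu(x)/p$. The translate $\nu(\cdot-u)$ of a density is denoted by $\nu_u$. Finally, $e_p(x)=e^{2\pi ix/p}$, and $\|t\|$ is the distance from $t$ to $\Z$.

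\section{Majorants}\label{sec:majorants}
With $\hat f(\xi)=\E_xf(x)e_p(-\xi x)$, we use the norms
\[
\|f\|_{u_2}=\max_\xi|\hat f(\xi)|,\qquad\|f\|_A=\sum_\xi|\hat f(\xi)|.
\]
They satisfy
\[
\|fg\|_A\le\|f\|_A\|g\|_A,\qquad\|fg\|_{u_2}\le\|f\|_{u_2}\|g\|_A,\qquad\|f*g\|_A\le\|f\|_2\|g\|_2.
\]

\begin{defn}
A \emph{$(K,\theta)$-majorant} is a function $\Gamma:\fp\to[0,K]$ with $\|\Gamma-1\|_{u_2}\le\theta$.
\end{defn}

The $(K,\theta)$-majorants form a compact convex set, which is preserved by translating or dilating the argument. By Parseval's identity and Cauchy--Schwarz, any such $\Gamma$ satisfies
\begin{equation}\label{fool}
|\ip{\Gamma-1}{\phi}|\le\theta\|\phi\|_A
\end{equation}
and
\begin{equation}\label{mixing}
\big|\E_{x,y}(\Gamma(x\pm y)-1)\phi(x)\psi(y)\big|\le\theta\|\phi\|_2\|\psi\|_2.
\end{equation}
The next lemma supplies the majorants that we need.

\begin{lem}\label{lem:weil}
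Let $p>D$, and let $Q_1,\dots,Q_s\in\fp[x]$ have distinct degrees in $[1,D]$. Let $W_2,\dots,W_s:\fp\to[0,1]$ and suppose that $w=\prod_{j\ge2}\E W_j>0$. Then
\[
\Gamma(u)=\frac1w\sum_{x:\,Q_1(x)=u}\ \prod_{j\ge2}W_j(Q_j(x))
\]
is a $(D/w,\theta)$-majorant with $\theta=(D/w)p^{-1/2}\prod_{j\ge2}\|W_j\|_A$.
\end{lem}
\begin{proof}
The sum has at most $D$ terms, so $\Gamma\le D/w$. Expand each $W_j$ in characters in the formula
\[
\hat\Gamma(\xi)=w^{-1}\E_xe_p(-\xi Q_1(x))\prod_{j\ge2}W_j(Q_j(x)).
\]
The term with all frequencies zero occurs only for $\xi=0$, and contributes $1$. Every other term has a polynomial phase of degree between $1$ and $D$. By Weil's bound \cite{weil}, the average of such a phase has modulus at most $Dp^{-1/2}$.
\end{proof}

\section{Bohr weights and flat functions}\label{sec:bohr}
Let $p$ be odd, let $K\ge2$, and let $\lambda\ge\lambda_0$ be an integer, where $\lambda_0$ is a sufficiently large absolute constant. We fix the parameters
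\begin{gather*}
\eps=\tfrac1{100},\qquad\kappa=e^{-\lambda},\qquad m=100\lambda,\qquad q=200\lambda,\qquad R=e^{\lambda^7},\qquad\delta=R^{-1/4},\\
J=\lambda^4,\qquad d_0=\lambda^{25},\qquad L=R^{J^2d_0}=e^{\lambda^{40}},\qquad\ell=\lambda^{41},\qquad\theta=K^{-\ell}.
\end{gather*}
They satisfy
\begin{equation}\label{params}
\theta\le K^{-\lambda^5}L^{-3},\qquad(1+\eps)^q\kappa>2.
\end{equation}
Quantities of size $Le^{-R^{1/4}}$ are smaller than any fixed power of $1/L$, and will always be negligible.

It is convenient to replace Bohr sets by exponentially decaying weights, similar to those used by Green \cite{green}.

\begin{defn}
Let $1\le j\le J$, and let $\Lambda\subset\fp$ satisfy $1\le|\Lambda|\le jd_0$. The \emph{Bohr weight} of \emph{level} $j$ with frequency set $\Lambda$ is the density $\omega$ proportional to $e^{-|x|_\omega}$, where
\[
|x|_\omega=R^j\sum_{\xi\in\Lambda}\|\xi x/p\|.
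\]
Its translates $\omega_u$ are called \emph{cells}. We write $\omega'\prec\omega$ if $\omega'$ has higher level than $\omega$ and $|x|_{\omega'}\ge\frac12R|x|_\omega$ for all $x$. If $j<J$, then $\omega^+$ denotes the weight of level $j+1$ with frequency set $\Lambda$.
\end{defn}

The level and the frequency set are regarded as part of the data. The relation $\prec$ is transitive, and $\omega^+\prec\omega$. The constant function $1$ is a weight of level $1$, with $\Lambda=\{0\}$. Every weight is even, and the triangle inequality gives
\begin{equation}\label{shift}
e^{-|h|_\omega}\omega(x)\le\omega(x+h)\le e^{|h|_\omega}\omega(x).
\end{equation}

\begin{lem}\label{lem:weights}
Let $\omega$ be a Bohr weight.
\begin{enumerate}[(i)]
\item We have $\|\omega\|_A\le L$, and $\omega(x)\le Le^{-|x|_\omega}$ for all $x$.
\item If $\omega'\prec\omega$ then $e^{-\delta}\omega\le\omega*\omega'\le e^\delta\omega$.
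\end{enumerate}
\end{lem}
\begin{proof}
Put $t=R^j$. The function $e^{-t\|\cdot\|}$ on $\R/\Z$ has Fourier coefficients
\[
\frac{2t(1-(-1)^ke^{-t/2})}{t^2+4\pi^2k^2}\qquad(k\in\Z).
\]
These are non-negative and summable, and the one at $k=0$ is at least $1/t$. Multiplying out, we find that $\hat\omega\ge0$ and $\E_xe^{-|x|_\omega}\ge t^{-|\Lambda|}\ge1/L$. Hence $\|\omega\|_A=\omega(0)\le L$, which gives (i).

If $\omega'\prec\omega$ then, by Jensen's inequality and (i),
\[
\E_{h\sim\omega'}e^{|h|_\omega}\le\big(\E_{h\sim\omega'}e^{|h|_{\omega'}}\big)^{2/R}\le L^{2/R}\le e^\delta.
\]
By convexity we also have $\E_{h\sim\omega'}e^{-|h|_\omega}\ge e^{-\delta}$, so (ii) follows from \eqref{shift}.
\end{proof}

We call $f$ \emph{dominated} if $0\le f\le\Gamma$ for some $(K,\theta)$-majorant $\Gamma$. By \eqref{fool}, a dominated function satisfies $\ip f{\omega_u}\le2$ for every cell $\omega_u$. In particular $\E f\le2$.

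\begin{defn}
A dominated function $f$ is \emph{$(\eta,k)$-flat} on the cell $\omega_u$ if $\ip f{\omega_u}\ge\kappa/2$ and
\[
\ip f{\omega'_{u'}}\le(1+\eta)\ip f{\omega_u}
\]
whenever $\omega'\prec\omega$ is at most $k$ levels above $\omega$ and $|u'-u|_\omega\le\sqrt R$.
\end{defn}

\begin{lem}\label{lem:flat}
Let $f$ be dominated, let $k\in\N$, and suppose that $\ip f{\omega_u}\ge\kappa$. Then $f$ is $(\eps,k)$-flat on some cell $\sigma_{u'}$ with $\ip f{\sigma_{u'}}\ge\kappa$ and $|u'-u|_\omega\le2\sqrt R$. Here either $\sigma=\omega$, or $\sigma\prec\omega$ and $\sigma$ is at most $qk$ levels above $\omega$.
\end{lem}
\begin{proof}
As long as $f$ is not $(\eps,k)$-flat on the current cell, move to a cell which witnesses this. Each move multiplies the mean of $f$ by more than $1+\eps$, so by \eqref{params} there are fewer than $q$ moves. The $i$th move shifts the centre by at most $(2/R)^{i-1}\sqrt R$, as measured by $|\cdot|_\omega$.
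\end{proof}

\section{Proof of the main theorems for the case $\gamma\notin\{\alpha,\beta\}$}\label{sec:main}
We now state the three key lemmas, with the parameters of \S \ref{sec:bohr}. Write
\[
T(f_1,f_2,f_3)=\E_{x,y}f_1(x)f_2(y)f_3\Big(\frac{x+y}2\Big).
\]

\begin{lem}[Moment lemma]\label{lem:moment}
Let $\omega$ have level at most $J-2$, let $\nu=\omega^+$, and let $f$ be $(\frac1{10},2)$-flat on $\omega$. Put $a=\ip f\omega$ and $F(y)=\E_{x\sim\omega}f(x)f(x+y)$. Then
\[
\E_{y\sim\nu*\nu}1_{|y|_\omega\le1}F(y)^m\le(1.5a^2)^m.
\]
\end{lem}

\begin{lem}[Counting lemma]\label{lem:counting}
Let $\omega$ have level at most $J-2$, and let $\nu=\omega^+$. Suppose that $f$ and $g$ are $(\frac1{10},2)$-flat on $\omega$, and that $h$ is dominated and satisfies $\ip h{\nu*\nu}\ge\kappa/2$. Then
\[
\E_{x,y}f(x)h(y)g(x+y)\ge L^{-4}.
\]
\end{lem}

\begin{lem}[Separation lemma]\label{lem:separation}
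Suppose that $U_1,U_2,U_3\subset\fp$ satisfy $T(1_{U_1},1_{U_2},1_{U_3})\le K^{-3}e^{-\ell}$. Then there are $V_1,V_2,V_3:\fp\to[0,1]$ such that
\begin{enumerate}[(i)]
\item $V_1+V_2+V_3=1$;
\item $\sum_k\|V_k\|_A\le e^\ell$;
\item $\sum_k\ip{\Gamma_k1_{U_k}}{V_k}\le3e^{-\lambda}$ for all $(K,K^{-\ell})$-majorants $\Gamma_1,\Gamma_2,\Gamma_3$.
\end{enumerate}
\end{lem}

The moment lemma is used to prove the counting lemma, which in turn gives the separation lemma. It is important that the bound in (ii) does not depend on $K$. We will take $K$ exponential in $r$, and multiply together $r$ of these functions.

\begin{prop}\label{prop:main}
Suppose that $\gamma\notin\{\alpha,\beta\}$, and let $s\in\{2,3\}$ be the number of distinct exponents. Put
\[
\lambda=\lceil\max\{\lambda_0,\log(20r)\}\rceil,\qquad\ell=\lambda^{41},\qquad K=D(2s^r)^{s-1}.
\]
If $p\ge K^{2\ell+2}e^{6r\ell}$, then every $r$-colouring of $\fp$ has a colour class containing more than $K^{-3}e^{-\ell}p^2$ solutions to \eqref{general}.
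\end{prop}
\begin{proof}
Suppose that none of the colour classes $A_1,\dots,A_r$ does. We construct a non-negative function of mean at least $\frac14$ which gives every class mass less than $\frac1{4r}$.

Let $Q_1,\dots,Q_s$ be the distinct polynomials among $x^\alpha$, $x^\beta$ and $x^\gamma/2$. Their degrees are distinct. If $U_1,U_2,U_3$ are the images of $A_i$ under $x^\alpha$, $x^\beta$ and $x^\gamma/2$, then $A_i$ contains at least $p^2T(1_{U_1},1_{U_2},1_{U_3})$ solutions. So Lemma \ref{lem:separation} applies. Adding the first two functions together if $\alpha=\beta$, we obtain $V_{i,1},\dots,V_{i,s}\ge0$ with $\sum_jV_{i,j}=1$ and $\sum_j\|V_{i,j}\|_A\le e^\ell$, such that
\begin{equation}\label{avoid}
\sum_{j=1}^s\ip{\Gamma_j1_{Q_j(A_i)}}{V_{i,j}}\le\frac3{20r}
\end{equation}
for all $(K,K^{-\ell})$-majorants $\Gamma_1,\dots,\Gamma_s$.

For $\bj=(j_1,\dots,j_r)\in[s]^r$ put $W_\bj=\prod_iV_{i,j_i}$ and $w_\bj=\E W_\bj$. Then
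\[
\sum_\bj W_\bj=1,\qquad\sum_\bj\|W_\bj\|_A\le e^{r\ell}.
\]
Call $\bj$ \emph{heavy} if $w_\bj\ge\frac12s^{-r}$. The sum of $w_\bj$ over heavy $\bj$ is at least $\frac12$. Define
\[
\mu(x)=\sum_{\bj\text{ heavy}}w_\bj^{1-s}\prod_{j=1}^sW_\bj(Q_j(x)).
\]
For heavy $\bj$ and $j\in[s]$ let
\[
\Gamma_{\bj,j}(u)=w_\bj^{1-s}\sum_{x:\,Q_j(x)=u}\ \prod_{j'\ne j}W_\bj(Q_{j'}(x)),
\]
and for all other $\bj$ let $\Gamma_{\bj,j}=1$. By Lemma \ref{lem:weil} these are $(K,\theta_0)$-majorants with $\theta_0=Kp^{-1/2}e^{2r\ell}$. Our assumption on $p$ says that $\theta_0e^{r\ell}\le K^{-\ell}$, so \eqref{fool} gives
\begin{equation}\label{mass}
\E\mu=\sum_{\bj\text{ heavy}}\ip{\Gamma_{\bj,1}}{W_\bj}\ge\frac12-\theta_0e^{r\ell}\ge\frac14.
\end{equation}

Now fix a colour $i$. In the term of $\mu$ indexed by $\bj$, we use the fact that $x\in A_i$ implies $Q_{j_i}(x)\in Q_{j_i}(A_i)$. This gives
\[
\ip\mu{1_{A_i}}\le\sum_\bj\ip{\Gamma_{\bj,j_i}1_{Q_{j_i}(A_i)}}{W_\bj}=\sum_{j=1}^s\ip{\Gamma_j1_{Q_j(A_i)}}{V_{i,j}},
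\]
where
\[
\Gamma_j=\sum_{\bj:\,j_i=j}\Gamma_{\bj,j}\prod_{i'\ne i}V_{i',j_{i'}}.
\]
The products over $i'\ne i$ are non-negative and sum to $1$, and their $A$-norms sum to at most $e^{r\ell}$. Hence $0\le\Gamma_j\le K$ and $\|\Gamma_j-1\|_{u_2}\le\theta_0e^{r\ell}\le K^{-\ell}$. By \eqref{avoid} we get $\ip\mu{1_{A_i}}\le\frac3{20r}$. Summing over $i$ contradicts \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of Theorem \ref{thm:main2} (i), (ii)]
In Proposition \ref{prop:main} we have $\ell\ll\log^{41}r$ and $\log K\ll r$. For \eqref{square} we have $K^3=64\cdot8^r$. Discarding the trivial solutions loses at most half of the count, and both lower bounds follow.

For the upper bound the exponents are arbitrary. There are at most $Dp^2$ solutions in total, so we may assume that $n=\lfloor(r-D-1)/64\rfloor$ is positive. Let $P(x)=x^\alpha+x^\beta-x^\gamma$. If $P(x)\ne0$, then $\|\xi P(x)/p\|\ge\frac14$ for at least a third of all $\xi\in\fp$. Choosing $\xi_1,\dots,\xi_n$ at random, we can therefore arrange that
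\[
E=\big\{x:P(x)\ne0\text{ and }\|\xi_jP(x)/p\|<\tfrac14\text{ for all }j\big\}
\]
has size at most $(2/3)^np$.

Give $E$ one colour, and give each root of $P$ a colour of its own. Divide $\R/\Z$ into eight half-open arcs of equal length. Colour each remaining $x$ by the least $j$ with $\|\xi_jP(x)/p\|\ge\frac14$, together with the arcs containing $\xi_jx^\alpha/p$ and $\xi_jx^\beta/p$. This uses at most $64n+D+1\le r$ colours.

If $(x,y,z)$ were a solution in a colour of the last kind, then the identity $P(z)=(z^\alpha-x^\alpha)+(z^\beta-y^\beta)$ would give $\|\xi_jP(z)/p\|<\frac14$, a contradiction. So every non-trivial monochromatic solution lies in $E$, and
\[
M(p,r)\le D|E|^2\le D(4/9)^np^2.\qedhere
\]
\end{proof}

\section{Moment lemma}\label{sec:moment}
We need some facts about ordinary Bohr sets, for which see \cite[\S 4]{ss}. The Bohr set with frequency set $\Lambda$, rank $d=|\Lambda|$ and radius $\rho\le2$ is
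\[
B(\Lambda,\rho)=\{x:|e_p(\xi x)-1|\le\rho\text{ for all }\xi\in\Lambda\}.
\]
It has at least $(\rho/2\pi)^dp$ elements. It is \emph{regular} if, whenever $|t|\le1/(12d)$, multiplying the radius by $1+t$ multiplies the size by a factor between $1-12d|t|$ and $1+12d|t|$. Some radius in $[\rho/2,\rho]$ is always regular.

We use the following almost-periodicity theorem of Schoen and Sisask. It is \cite[Theorem 5.4]{ss}, with the sets $A,M,L,S$ there taken to be $-Y,-X,S,B$.

\begin{thm}\label{thm:ss}
Let $0<\eps<1$, and let $B$ be a regular Bohr set of rank $d$ and radius $\rho$. Let $X,Y,S\subset\fp$ be non-empty, with $\eta=|X|/|S|\le1$ and $|Y+B|\le H|Y|$. Then there is a Bohr set $B'$, whose frequency set contains that of $B$, of rank at most $d+d'$ and radius $\gg\rho\eps\eta^{1/2}/(d^2d')$, where
\[
1\le d'\ll\eps^{-2}\log^2(2/\eps\eta)\log(2/\eta)\log(2H),
\]
such that $|\E_{x\in X,y\in Y}(1_S(x+y+h)-1_S(x+y))|\le\eps$ for all $h\in B'$.
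\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Suppose that the inequality fails. We will find a cell which contradicts the flatness of $f$.

\emph{Step 1: passing to Bohr sets.} Let $\nu$ have level $j$ and frequency set $\Lambda$, and put $d=|\Lambda|\le\lambda^{29}$. Choose regular Bohr sets $B_i=B(\Lambda,\rho_i)$, for $i=1,2,3$, with
\[
\frac{\delta}{2dR^j}\le\rho_1\le\frac\delta{dR^j},\qquad\frac{\rho_i}{24d}\le\rho_{i+1}\le\frac{\rho_i}{12d}.
\]
Then $\rho_i\ge R^{-j-1/3}$, $|B_i|\ge p/L$ and $|B_i+B_{i+1}|\le2|B_i|$. Also $|z|_\omega\le|z|_\nu\le\delta$ for all $z\in B_1+B_2$. Below, $b$ and $b_i$ are uniform in $B_1$, while $b'$ and $b_i'$ are uniform in $B_2$.

By \eqref{shift}, translation by $b+b'$ changes $\nu*\nu$ by a factor of at most $e^\delta$. Averaging, we find $y$ with $|y|_\omega\le2$ and
\[
\E_{b,b'}F(y+b+b')^m\ge e^{-\delta}(1.5a^2)^m.
\]
Define
\[
S=\{z\in B_1+B_2:F(y+z)\ge1.3a^2\},\qquad G(b,b')=\E_{x\sim\omega}f(x-b)f(x+y+b').
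\]
By \eqref{shift} again, $G(b,b')$ is within a factor $e^\delta$ of $F(y+b+b')$. Hence $\E_{b,b'}G(b,b')^m\ge(1.4a^2)^m$, while $G(b,b')\le1.35a^2$ if $b+b'\notin S$.

\emph{Step 2: sifting, and removing the majorant.} Choose $x_1,\dots,x_m\sim\omega$ independently, and write $\bx$ for this tuple. Following the sifting argument of \cite{km}, put
\[
\phi_\bx(b)=\prod_{l=1}^mf(x_l-b),\qquad\psi_\bx(b')=\prod_{l=1}^mf(x_l+y+b'),
\]
and let
\[
Z(\bx)=\E_{b,b'}\phi_\bx(b)\psi_\bx(b'),\qquad Z'(\bx)=\E_{b,b'}\phi_\bx(b)\psi_\bx(b')1_{b+b'\notin S}.
\]
Since $\E_\bx\phi_\bx(b)\psi_\bx(b')=G(b,b')^m$, we have
\[
\E_\bx Z1_{Z'\le\eps Z}\ge(1.4a^2)^m-\eps^{-1}(1.35a^2)^m\ge a^{2m}.
\]

The supports of $\phi_\bx$ and $\psi_\bx$ may be too sparse for Theorem \ref{thm:ss} to be useful, so we first count complete bipartite graphs. Put $n=\lambda^3$ and
\[
\Pi=\prod_{i,k=1}^n1_S(b_i+b_k').
\]
If $Z'(\bx)\le\eps Z(\bx)$, then two applications of Jensen's inequality give
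\[
\E_{b_1,\dots,b_n'}\Pi\prod_{i=1}^n\phi_\bx(b_i)\psi_\bx(b_i')\ge Z(\bx)^n(1-\eps)^{n^2}.
\]
We average over $\bx$ and apply Jensen's inequality once more. As $a^{2mn}\ge e^{-O(\lambda^5)}$ and $n^2=\lambda^6$, we get
\begin{equation}\label{grid}
\E_\bx\E_{b_1,\dots,b_n'}\Pi\prod_{i=1}^n\phi_\bx(b_i)\psi_\bx(b_i')\ge a^{2mn}(1-\eps)^{n^2}\ge2(1-2\eps)^{n^2}.
\end{equation}

On the left of \eqref{grid}, bound each of the $2mn$ copies of $f$ by its majorant $\Gamma$. Then replace these copies of $\Gamma$ by $1$, one at a time. The factor $\Gamma(x_l-b_i)$ is the only one involving both $x_l$ and $b_i$, and the densities of these two variables have $L^2$ norm at most $L^{1/2}$. Fixing all other variables and applying \eqref{mixing}, we see that replacing this factor costs at most $\theta LK^{2mn}$. The same holds for $\Gamma(x_l+y+b_i')$. By \eqref{params} the total cost is at most $1/L$, and so
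\begin{equation}\label{grid2}
\E_{b_1,\dots,b_n'}\Pi\ge(1-2\eps)^{n^2}.
\end{equation}

\emph{Step 3: finding two dense sets.} We use a telescoping argument of Kelley, Lovett and Meka \cite{klm}. Order the $n^2$ factors of $\Pi$, and let $t_l$ be the mean of the product of the first $l$ of them, so that $t_0=1$. By \eqref{grid2} there is an $l$ with $t_l\ge(1-2\eps)t_{l-1}$. Then
\[
t_l-(1-3\eps)t_{l-1}\ge\eps t_{l-1}\ge\eps(1-2\eps)^{n^2}\ge e^{-n^2}.
\]
Let the $l$th factor be $1_S(b_i+b_k')$. Once all variables other than $b_i$ and $b_k'$ are fixed, the product of the earlier factors has the form $1_X(b_i)1_Y(b_k')$. For some choice of the fixed variables we therefore obtain sets $X\subset B_1$ and $Y\subset B_2$, each of relative density at least $e^{-n^2}$, with
\begin{equation}\label{rectangle}
\E_{u\in X,v\in Y}1_S(u+v)\ge1-3\eps.
\end{equation}
In particular $|S|\ge|X|/2$. If $|X|>|S|$, we keep only the $|S|$ elements of $X$ which contribute most to \eqref{rectangle}. This preserves \eqref{rectangle}. Since $|S|\le2|B_1|$, we now have $\frac14e^{-n^2}\le|X|/|S|\le1$. Also $|Y+B_3|\le2e^{n^2}|Y|$.

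\emph{Step 4: the increment.} Apply Theorem \ref{thm:ss} with $B=B_3$. We have $d'\ll n^8=\lambda^{24}$, so $B'$ has rank at most $d+d_0$ and radius at least $R^{-j-1/2}$. Let $\omega'$ be the weight of level $j+1$ with the same frequency set as $B'$. Then $\omega'\prec\omega$, and $\omega'$ is two levels above $\omega$.

If $h\notin B'$ then $|h|_{\omega'}\ge\sqrt R/2\pi$, so $\P_{h\sim\omega'}(h\notin B')\le\eps$ by Lemma \ref{lem:weights}. It follows from \eqref{rectangle} and Theorem \ref{thm:ss} that some $z\in X+Y$ has $\P_{h\sim\omega'}(z+h\in S)\ge1-5\eps$. Thus
\[
\E_{x\sim\omega}f(x)\ip f{\omega'_{x+y+z}}=\E_{h\sim\omega'}F(y+z+h)\ge1.2a^2.
\]
The $x$ with $|x|_\omega>\frac12\sqrt R$ contribute at most $4Le^{-\sqrt R/2}<0.1a^2$ to the left side. Since $\E_{x\sim\omega}f(x)=a$, some $x$ with $|x|_\omega\le\frac12\sqrt R$ has $\ip f{\omega'_{x+y+z}}>1.1a$. But $|x+y+z|_\omega\le\sqrt R$, so this contradicts flatness.
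\end{proof}

\section{Counting lemma}\label{sec:counting}
The inequality \eqref{decouple} below is a form of the positivity and decoupling steps in \cite{km,klm}.

\begin{proof}[Proof of Lemma \ref{lem:counting}]
Put $a=\ip f\omega$ and $b=\ip g\omega$, and let $\nu^\circ(s)=\nu(s)1_{|s|_\omega\le\delta}$. For a function $\Psi$ of two variables write
\[
\E^\circ\Psi=\E_{s,t}\nu^\circ(s)\nu^\circ(t)\Psi(s,t).
\]
This is an integral against a measure of mass at most $1$. By Lemma \ref{lem:weights} we have $0\le\nu-\nu^\circ\le Le^{-R\delta}$ pointwise. Since $\E h\le2$, it follows that
\begin{equation}\label{hmass}
\E^\circ h(t-s)\ge\kappa/3.
\end{equation}

Let $(\phi,\psi)=\E_{x\sim\omega}\phi(x)\psi(x)$, and define
\begin{gather*}
\phi_s(x)=\frac{f(x+s)}a,\qquad\psi_s(x)=2-\frac{g(x+s)}b,\\
\Phi(s,t)=\frac1{ab}\E_{x\sim\omega}f(x+s)g(x+t).
\end{gather*}
For $s,t$ in the support of $\nu^\circ$, \eqref{shift} gives
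\begin{align*}
(\phi_s,\phi_t)&=(1+O(\delta))\,a^{-2}\,\E_{x\sim\omega}f(x)f(x+t-s),\\
(\psi_s,\psi_t)&=(1+O(\delta))\,b^{-2}\,\E_{x\sim\omega}g(x)g(x+t-s)+O(\delta),\\
(\phi_s,\psi_t)&=2-\Phi(s,t)+O(\delta).
\end{align*}
By Lemma \ref{lem:moment} and Minkowski's inequality, both $\E^\circ(\phi_s,\phi_t)^m$ and $\E^\circ(\psi_s,\psi_t)^m$ are at most $1.6^m$. With $x_1,\dots,x_m\sim\omega$ independent, we have
\begin{equation}\label{expand}
(\phi_s,\psi_t)^m=\E_\bx\prod_l\phi_s(x_l)\prod_l\psi_t(x_l).
\end{equation}
Integrating in $s$ and $t$ and applying Cauchy--Schwarz in $\bx$ gives
\begin{equation}\label{decouple}
\E^\circ(\phi_s,\psi_t)^m\le\big(\E^\circ(\phi_s,\phi_t)^m\big)^{1/2}\big(\E^\circ(\psi_s,\psi_t)^m\big)^{1/2}\le1.6^m.
\end{equation}

Let $\Gamma$ be a majorant for $h$. We have $|\phi_s|,|\psi_t|\le2K/\kappa$ and $\|\nu^\circ\|_2^2\le L$. Recall that $m$ is even, and apply \eqref{mixing} for each $\bx$ in \eqref{expand}. This gives
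\[
\E^\circ h(t-s)(\phi_s,\psi_t)^m\le\E^\circ\Gamma(t-s)(\phi_s,\psi_t)^m\le1.6^m+\theta L(2K/\kappa)^{2m}\le2\cdot1.6^m.
\]
If $\Phi(s,t)\le0.1$ then $(\phi_s,\psi_t)\ge1.8$. Such pairs therefore contribute at most $2(8/9)^m\le\kappa/6$ to \eqref{hmass}, and hence
\[
\E^\circ h(t-s)\Phi(s,t)\ge\kappa/60.
\]
Finally, we bound $\omega$ and both copies of $\nu^\circ$ by $L$ to get
\[
L^3\,\E_{x,y}f(x)h(y)g(x+y)\ge ab\kappa/60\ge\kappa^3/240\ge1/L.\qedhere
\]
\end{proof}

\section{Separation lemma}\label{sec:separation}
We first treat a fixed choice of majorants. Given dominated functions $f_1,f_2,f_3$, call a cell $\omega_u$ \emph{sparse} if $\ip{f_k}{\omega_u}<\kappa$ for at least one $k$.

\begin{prop}\label{prop:cover}
If $f_1,f_2,f_3$ are dominated and $T(f_1,f_2,f_3)<L^{-4}$, then there is a non-negative linear combination $\psi$ of sparse cells with $\psi\le1$ and $\E\psi\ge1-\kappa$.
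\end{prop}
\begin{proof}
For a cell $\omega_u$, let $v(\omega_u)\in[0,1]$ be the minimum of $1-\E\psi$ over all non-negative combinations $\psi$ of sparse cells with $\psi\le\omega_u$. Sparse cells have $v=0$. If $\omega'\prec\omega$ then
\begin{equation}\label{subharmonic}
v(\omega_u)\le\delta+\E_{u'\sim\omega_u}v(\omega'_{u'}).
\end{equation}
Indeed, if $\psi^{u'}$ is optimal for $\omega'_{u'}$, then $e^{-\delta}\E_{u'\sim\omega_u}\psi^{u'}\le\omega_u$ by Lemma \ref{lem:weights}. We suppose that $v(1)>\kappa$, and show that the counting lemma applies somewhere.

\emph{Step 1: a nearly extremal cell.} Put $k_2=2q+3$ and $k_1=2+(q+1)k_2$. Let $v_j$ be the maximum of $v$ over cells of level at most $j$. This is non-decreasing in $j$ and lies in $(\kappa,1]$. By \eqref{params} there is a $j\le1+qk_1$ with $v_{j+k_1}\le(1+\eps)v_j$. Here $j+k_1=O(\lambda^3)$ is less than $J-2$, and all cells used below have level at most $j+k_1$. For such cells define
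\[
\Delta(\omega_u)=1+\eps-v(\omega_u)/v_j\ge0.
\]
Sparse cells have $\Delta>1$. Since $\delta/\kappa\le\eps$, \eqref{subharmonic} gives
\begin{equation}\label{deficit}
\E_{u'\sim\omega_u}\Delta(\omega'_{u'})\le\Delta(\omega_u)+\eps\qquad\text{if }\omega'\prec\omega.
\end{equation}

Choose a cell of level at most $j$ with $\Delta=\eps$. Let $\omega$ be the weight with the same frequency set and level one higher. By \eqref{deficit} there is a $u$ with $\Delta(\omega_u)+\Delta(\omega^+_u)\le4\eps$. Translating all three functions by the same amount does not change $T$, so we may assume that $u=0$. Thus $\Delta(\omega)\le4\eps$, and $\omega^+$ is not sparse.

\emph{Step 2: making the third function flat.} Put $g(z)=f_3(z/2)$. This is dominated, and
\[
T(f_1,f_2,f_3)=\E_{x,y}f_1(x)f_2(y)g(x+y).
\]
The function $\omega'(z)=\omega^+(z/2)$ is a Bohr weight of the same level as $\omega^+$. We have $\omega'\prec\omega$, because $|z/2|_{\omega^+}\ge\frac12|z|_{\omega^+}$. Also $\ip g{\omega'}=\ip{f_3}{\omega^+}\ge\kappa$. Lemma \ref{lem:flat} therefore gives a cell $\sigma_z$ on which $g$ is $(\eps,k_2)$-flat, with
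\[
\sigma\prec\omega,\qquad|z|_\omega\le4/\sqrt R\le\delta,\qquad b\coloneqq\ip g{\sigma_z}\ge\kappa.
\]
The level of $\sigma$ is at most $j+2+qk_2$.

\emph{Step 3: making the first function flat.} If $x\sim\omega$, then $z-x$ has density $\omega_z\le e^\delta\omega$. By \eqref{deficit} we can thus fix an $x$ with
\[
\Delta(\sigma^+_x)+\Delta(\sigma_{z-x})\le5\eps+5e^\delta\eps\le11\eps.
\]
In particular $\ip{f_1}{\sigma_x^+}\ge\kappa$. By Lemma \ref{lem:flat}, $f_1$ is $(\eps,2)$-flat on a cell $\tau_{x'}$ with $\tau\prec\sigma$ and $|x'-x|_\sigma\le\delta$. The weight $\tau$ is at most $2q+1=k_2-2$ levels above $\sigma$. Put $\nu=\tau^+$.

\emph{Step 4: choosing the other two centres.} Choose $z'\sim\sigma_z$ and put $y'=z'-x'$. We claim that with positive probability
\begin{enumerate}[(a)]
\item $\ip{f_2}{(\nu*\nu)_{y'}}\ge\kappa/2$, and
\item $g$ is $(\frac1{10},2)$-flat on $\tau_{z'}$.
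\end{enumerate}

For (a), go on to choose $y''\sim\nu_{y'}$. By \eqref{shift} and Lemma \ref{lem:weights}, the unconditional density of $y''$ is at most $e^{2\delta}\sigma_{z-x}$. By \eqref{deficit}, the cell $\nu_{y''}$ is then sparse with probability at most $12e^{2\delta}\eps\le13\eps$. If (a) fails for some $y'$, then $\nu_{y''}$ is sparse with conditional probability at least $\frac12$, because $(\nu*\nu)_{y'}=\E_{y''\sim\nu_{y'}}\nu_{y''}$. So (a) fails with probability at most $26\eps$.

For (b), let $Y=\ip g{\tau_{z'}}/b$ if $|z'-z|_\sigma\le\frac12\sqrt R$, and let $Y=0$ otherwise. The flatness of $g$ on $\sigma_z$ gives $Y\le1+\eps$, and Lemma \ref{lem:weights} gives
\[
\E_{z'\sim\sigma_z}Y\ge e^{-\delta}-2\kappa^{-1}Le^{-\sqrt R/2}\ge1-\eps.
\]
By Markov's inequality applied to $1+\eps-Y$, we have $\P(Y<0.95)\le\frac13$. Suppose that $Y\ge0.95$, so that $\ip g{\tau_{z'}}\ge\kappa/2$. Let $\tau'\prec\tau$ be at most two levels above $\tau$, and let $|z''-z'|_\tau\le\sqrt R$. Then $\tau'\prec\sigma$ is at most $k_2$ levels above $\sigma$, and $|z''-z|_\sigma\le\sqrt R$. Hence
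\[
\ip g{\tau'_{z''}}\le(1+\eps)b\le1.1\ip g{\tau_{z'}},
\]
and (b) holds. Since $26\eps+\frac13<1$, the claim follows.

Now apply Lemma \ref{lem:counting} to the weight $\tau$, with $f_1(x'+\cdot)$, $g(z'+\cdot)$ and $f_2(y'+\cdot)$ in place of $f$, $g$ and $h$. As $x'+y'=z'$, we get $T(f_1,f_2,f_3)\ge L^{-4}$, contrary to assumption.
\end{proof}

To make the conclusion uniform in the majorants we use the minimax theorem, in the spirit of the proofs of the dense model theorem in \cite{gowers,rttv}.

\begin{proof}[Proof of Lemma \ref{lem:separation}]
Triples $(V_1,V_2,V_3)$ of non-negative functions satisfying (i) and (ii) form a compact convex set, as do triples of majorants. The sum in (iii) is bilinear in these two triples. By the minimax theorem it suffices to find suitable $V_k$ for each fixed $\Gamma_1,\Gamma_2,\Gamma_3$.

Put $f_k=\Gamma_k1_{U_k}$. Then $T(f_1,f_2,f_3)\le e^{-\ell}<L^{-4}$, so Proposition \ref{prop:cover} provides a function $\psi$. Write $\psi=\psi_1+\psi_2+\psi_3$, where $\psi_k$ is a non-negative combination of cells on which $f_k$ has mean less than $\kappa$. The coefficients of all the cells sum to $\E\psi\le1$, so
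\[
\sum_k\|\psi_k\|_A\le L,\qquad\sum_k\ip{f_k}{\psi_k}\le\kappa.
\]
Take $V_1=\psi_1+(1-\psi)$, $V_2=\psi_2$ and $V_3=\psi_3$. Then (i) holds, and (ii) holds because $1+2L\le e^\ell$. Finally, by \eqref{fool},
\[
\sum_k\ip{f_k}{V_k}\le\kappa+\ip{\Gamma_1}{1-\psi}\le2\kappa+\theta(1+L)\le3\kappa.\qedhere
\]
\end{proof}

\section{Proof of the main theorem in the remaining cases}\label{sec:main2}
It remains to prove Theorem \ref{thm:main2} (iii). Suppose first that $\alpha\ne\beta$. By symmetry we may assume that $\gamma=\alpha$. Given colour classes $A_1,\dots,A_r$, put
\[
X_i=\{x^\alpha:x\in A_i\},\qquad Y_i=\{x^\beta:x\in A_i\}.
\]
Write $f\circ g(t)=\E_uf(u)g(u+t)$. Then $A_i$ contains at least $T_ip^2$ solutions, where
\[
T_i=\ip{1_{X_i}\circ1_{X_i}}{1_{Y_i}}.
\]
The parameters of \S \ref{sec:bohr} play no role in this section.

Our first bound uses products of positive definite functions. This is a quantitative form of the simultaneous recurrence behind Bergelson's density version of Schur's theorem \cite{bergelson}, a technique also used in \cite{ab}.

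\begin{prop}\label{prop:small}
Let $K=D(144r^4)^r$. If $p\ge K^{22}$, then $T_i>K^{-4}$ for some $i$.
\end{prop}
\begin{proof}
Suppose not. Let $I$ be the set of colours $i$ for which there is a function $\phi_i:\fp\to[0,1]$ with
\begin{equation}\label{kill}
\hat{\phi_i}\ge0,\qquad\E\phi_i\ge\frac1{144r^4},\qquad\ip{\phi_i}{1_{Y_i}}\le2K^{-2}.
\end{equation}
Put $W=\prod_{i\in I}\phi_i$. As all the Fourier coefficients are non-negative, we have $\|W\|_A=W(0)\le1$ and $w\coloneqq\E W\ge\prod_{i\in I}\E\phi_i\ge D/K$. For every colour $i$ define
\[
f_i(u)=\frac1w\sum_{x\in A_i:\,x^\alpha=u}W(x^\beta).
\]
By Lemma \ref{lem:weil}, $\Gamma=\sum_if_i$ is a $(K,K^{-10})$-majorant. Hence there is a colour $i$ for which $f=f_i$ has mean at least $1/(2r)$. We have $i\notin I$, since otherwise $\E f\le(D/w)\ip{\phi_i}{1_{Y_i}}\le2/K$. We reach a contradiction by constructing $\phi_i$.

Let $g$ be the part of the Fourier expansion of $f$ with coefficients of modulus at least $K^{-3}$. Then $g$ is real, $\E g=\E f$, and $\|g\|_A\le K^3\|f\|_2^2\le K^5$. By Cauchy--Schwarz and \eqref{fool},
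\[
\|g\|_2^4=\ip fg^2\le\E f\cdot\ip\Gamma{g^2}\le2(\|g\|_2^2+1).
\]
Thus $\|g\|_2^2\le3$, and so $|g\circ g|\le3$. Put $\phi_i=(g\circ g)^2/9$. This takes values in $[0,1]$, has non-negative Fourier coefficients, and has mean at least $(\E f)^4/9\ge1/(144r^4)$. Parseval's identity gives
\[
\|g\circ g-f\circ f\|_2\le K^{-3}\|f\|_2\le K^{-2}.
\]
Since $\phi_i\le|g\circ g|$ and $0\le f\le K1_{X_i}$, we get $\ip{\phi_i}{1_{Y_i}}\le K^2T_i+K^{-2}\le2K^{-2}$. So \eqref{kill} holds, although $i\notin I$.
\end{proof}

For larger primes we can afford to enclose each $X_i$ in a structured function to very high accuracy, much as in the wrapping lemma of \cite[\S 3]{clm}.

\begin{prop}\label{prop:large}
Let $n=5Dr8^r$. If $p^{1/2}\ge2D8^r4^{rn^2}$, then $T_i>n^{-3}$ for some $i$.
\end{prop}
\begin{proof}
Suppose not. For a fixed colour $i$, define in turn
\begin{align*}
h'(u)&=\E_t1_{X_i}(u+t)1_{Y_i}(t),&g'&=(1-h')^{n^2},\\
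h''(u)&=\E_tg'(u-t)1_{Y_i}(t),&g''&=(1-h'')^n,
\end{align*}
and put $g_i=g'g''$. All of these functions take values in $[0,1]$. Since $h'$ and $h''$ have $A$-norm at most $1$, both $g_i$ and $1-g_i$ have $A$-norm at most $4^{n^2}$. The inequality $t(1-t)^k\le1/k$ on $[0,1]$ gives
\[
\ip{1_{X_i}}{h''}=\ip{g'}{h'}\le n^{-2},\qquad\ip{g'\circ g''}{1_{Y_i}}=\ip{g''}{h''}\le n^{-1}.
\]
We also have $\ip{1_{X_i}}{h'}=T_i\le n^{-3}$ and $1-g_i\le n^2h'+nh''$. Therefore
\begin{equation}\label{wrap}
\ip{1-g_i}{1_{X_i}}\le2/n,\qquad\ip{g_i\circ g_i}{1_{Y_i}}\le1/n.
\end{equation}

Expanding $\prod_i(g_i+(1-g_i))=1$, we find a product $W$, containing either $g_i$ or $1-g_i$ for each $i$, with $\E W\ge2^{-r}$. Put $\mu(x)=W(x^\alpha)\,(W\circ W)(x^\beta)$. Since $\|W\circ W\|_A\le1$, Lemma \ref{lem:weil} and \eqref{fool} give
\[
\E\mu\ge(\E W)^3-Dp^{-1/2}4^{rn^2}\ge\tfrac128^{-r}.
\]
On the other hand, for each $i$ one of the two bounds in \eqref{wrap} shows that $\ip\mu{1_{A_i}}\le2D/n$. Hence $\E\mu\le2Dr/n=\frac258^{-r}$, a contradiction.
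\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} (iii)]
If $\alpha\ne\beta$, the two claims follow from Propositions \ref{prop:small} and \ref{prop:large} after discarding the trivial solutions.

If $\alpha=\beta=\gamma$, we use the classical reduction to Schur's theorem (cf.\ \cite{cgs}). Fix representatives for the at most $D$ cosets of the $\alpha$th powers in $\fp^\times$. Write each $u\ne0$ in one chosen way as $ax^\alpha$ with $a$ a representative, and label $u$ by $a$ together with the colour of $x$.

Let $n=3(Dr)!$, so that every $Dr$-colouring of the edges of the complete graph on $n$ vertices has a monochromatic triangle. If $p\ge n^2$, then independent uniform $u_1,\dots,u_n\in\fp$ are distinct with probability at least $\frac12$. In that case there are $i<j<k$ for which $u_j-u_i$, $u_k-u_j$ and $u_k-u_i$ have the same label. By the union bound, at least $p^2/n^3$ pairs $(u,v)$ are such that $u$, $v$ and $u+v$ are non-zero and have the same label. Each such pair gives a non-trivial monochromatic solution to \eqref{general}, and each solution arises at most $D$ times. Hence $M(p,r)\ge p^2/(Dn^3)$.
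\end{proof}

\begin{thebibliography}{99}
\bibitem{ab} E. Ackelsberg and V. Bergelson, \emph{Furstenberg--S\'ark\"ozy theorem and partition regularity of polynomial equations over finite fields}, arXiv:2303.00100.
\bibitem{bergelson} V. Bergelson, \emph{A density statement generalizing Schur's theorem}, J. Combin. Theory Ser. A \textbf{43} (1986), 338--343.
\bibitem{bs} T. F. Bloom and O. Sisask, \emph{The Kelley--Meka bounds for sets free of three-term arithmetic progressions}, Essent. Number Theory \textbf{2} (2023), 15--44.
\bibitem{clm} S. Chow, Z. L. Lim and A. Mudgal, \emph{Generalised Fermat equations in dense variables over finite fields and rings}, arXiv:2601.00135.
\bibitem{cgs} P. Csikv\'ari, K. Gyarmati and A. S\'ark\"ozy, \emph{Density and Ramsey type results on algebraic equations with restricted solution sets}, Combinatorica \textbf{32} (2012), 425--449.
\bibitem{gowers} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.
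\bibitem{green} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.
\bibitem{green-sanders} B. Green and T. Sanders, \emph{Monochromatic sums and products}, Discrete Anal. 2016:5.
\bibitem{klm} Z. Kelley, S. Lovett and R. Meka, \emph{Explicit separations between randomized and deterministic number-on-forehead communication}, Proceedings of STOC 2024.
\bibitem{km} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proceedings of FOCS 2023.
\bibitem{lindqvist} S. Lindqvist, \emph{Partition regularity of generalised Fermat equations}, Combinatorica \textbf{38} (2018); arXiv:1606.07334.
\bibitem{rttv} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, \emph{New proofs of the Green--Tao--Ziegler dense model theorem: an exposition}, arXiv:0806.0381.
\bibitem{ss} T. Schoen and O. Sisask, \emph{Roth's theorem for four variables and additive structures in sums of sparse sets}, Forum Math. Sigma \textbf{4} (2016), e5.
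\bibitem{weil} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.
\end{thebibliography}

\end{document}
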